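\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{label={\textup{(\roman*)}},leftmargin=9mm,itemsep=2pt,topsep=3pt}
\usepackage[margin=2.75cm]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tra}{^{\intercal}}
\newcommand{\mtra}{^{-\intercal}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\set}[2]{\bigl\{#1 \bigm\vert #2\bigr\}}
\newcommand{\0}{\boldsymbol{0}}
\newcommand{\ee}{\boldsymbol{e}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Counting 2-level polytopes, cones and configurations]{Counting 2-level polytopes, cones and configurations with one quadratic equation}
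\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that, up to equivalence, there are at most $(d^2+1)^{2d^2}$ $2$-level $d$-polytopes, and that the same bound holds for $2$-level $d$-cones and $d$-configurations. This recovers the $2^{O(d^2\log d)}$ bound of Fiorini, Macchia and Pashkovich for polytopes and cones, and improves their $2^{O(d^2\log^3 d)}$ bound for configurations. The proof describes each object by one quadratic equation and a few integrality conditions.

A separate construction from linear orders shows that, for configurations, the exponent $d^2\log d$ is optimal up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M_d$ consist of the $0/1$-matrices of rank $d$ whose rows are distinct and whose columns are distinct. Call such a matrix \emph{maximal} if it is not a proper submatrix of a member of $\M_d$. Fiorini, Macchia and Pashkovich~\cite{FMP} proved that there are only $2^{O(d^2\log^3 d)}$ maximal matrices, when the order of rows and columns is ignored. We give a simpler proof, which yields the bound $2^{O(d^2\log d)}$. Its only tools are linear dependence and the pigeonhole principle.

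\subsection{Motivation}

The log-rank conjecture of Lov\'asz and Saks~\cite{LS} asserts that the deterministic communication complexity of a $0/1$-matrix is polylogarithmic in its rank. As observed in~\cite{FMP}, only maximal matrices need to be considered, which is one reason to look for short descriptions of them.

A second reason comes from \emph{$2$-level polytopes}, that is, polytopes defined by inequalities whose slack at each vertex is $0$ or $1$. Order polytopes and stable set polytopes of perfect graphs are of this kind; see~\cite{ACF} for more examples. Grande and Ru\'e~\cite{GR} obtained exponentially many $2$-level $d$-polytopes from matroids. Bohn et al.~\cite{Bohn} enumerated all of them in small dimension, and conjectured an upper bound of $2^{\mathrm{poly}(d)}$. The conjecture was proved in~\cite{FMP}. Theorem~1 of that paper is a bound of $2^{O(d^2\log d)}$ for $2$-level polytopes and cones. Its Theorem~2 is the bound of $2^{O(d^2\log^3 d)}$ for \emph{$2$-level configurations}, which are the rank factorizations of maximal matrices. The paper also gives a lower bound of $2^{\Omega(d^2)}$ and asks for better estimates.

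Later work of Kupavskii and Weltge~\cite{KW} and of Kupavskii and Tsarev~\cite{KT} concerns the size of a single configuration. For the number of configurations, we know of no other proof of the bounds in~\cite{FMP}, and of no earlier improvement.

\subsection{Contribution and outline}

Section~\ref{sec:prelim} contains the definitions, and a change of coordinates that reduces the three counting problems to one. In Section~\ref{sec:upper} we solve that problem and obtain our main result, which contains both Theorems~1 and~2 of~\cite{FMP}.

\begin{thm}\label{thm:upper}
For every $d\ge 1$, each of the following is at most $(d^2+1)^{2d^2}=2^{O(d^2\log d)}$:
\begin{enumerate}
\item the number of linear equivalence classes of $2$-level $d$-configurations;
\item the number of linear equivalence classes of $2$-level $d$-cones;
\item the number of affine equivalence classes of $2$-level $d$-polytopes.
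\end{enumerate}
\end{thm}

We keep three ideas from~\cite{FMP}. The first is that $t(t-1)$ vanishes exactly on $\{0,1\}$ and is nonnegative on $\Z$, a fact that also underlies the hypermetric inequalities~\cite{DL}. The second is that a sum of $O(d^2)$ rank-one $0/1$-matrices has a short description. The third is that a lattice generated by $0/1$-vectors is generated by $O(d\log d)$ of them. For this we replace the determinant argument of~\cite{FMP} by the classical pigeonhole bound for sets with distinct subset sums; see, e.g.,~\cite{LY}.

The simplification comes from what is summed. To encode a configuration $(A,B)$, the proof in~\cite{FMP} sums matrices $aa\tra$ over \emph{points} of the set $A$ that is to be recovered, and decodes the sum as a face of the correlation cone. This calls for coordinates in which $A$ is $0/1$ and, at the same time, $B$ is integral. For polytopes and cones, such coordinates are built from simplicial cores and unimodular matrices. For configurations, they are obtained by a lifting to dimension $O(d\log d)$, which costs the two additional logarithms. We instead sum the \emph{equations} that define $A$. The result is again an equation for $A$, and all it requires is that $B$ be $0/1$, which any basis chosen from $A$ ensures. Thus one argument covers all three cases, with no correlation cone, simplicial cores or lifting.

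In Section~\ref{sec:lower}, which is not needed for Theorem~\ref{thm:upper}, we show that the remaining logarithm in~(i) cannot be removed.

\begin{thm}\label{thm:lower}
There are at least $2^{(1/4-o(1))\,d^2\log d}$ linear equivalence classes of $2$-level $d$-configurations.
\end{thm}

\section{Preliminary definitions and results}
\label{sec:prelim}

Logarithms are in base $2$. We write $[n]\coloneqq\{1,\ldots,n\}$, and $\ee_1,\ldots,\ee_d$ for the standard basis of $\R^d$. For $X\subseteq\R^d$, let
\[
X^*\coloneqq\set{y\in\R^d}{\ip{x}{y}\in\{0,1\}\text{ for all }x\in X}\,.
\]
Then $X\subseteq X^{**}$, and $X\subseteq Y$ implies $Y^*\subseteq X^*$. If $X$ contains $\ee_1,\ldots,\ee_d$, then $X^*\subseteq\{0,1\}^d$.

The following definitions are those of~\cite{FMP}, in this notation. A \emph{$2$-level $d$-configuration} is a pair $(A,B)$ of sets, each spanning $\R^d$, with $A=B^*$ and $B=A^*$. In other words, all inner products between $A$ and $B$ are $0$ or $1$, and neither set can be enlarged. The configurations \emph{linearly equivalent} to $(A,B)$ are the pairs $(M\mtra A,MB)$ with $M\in\R^{d\times d}$ invertible.

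A \emph{$2$-level $d$-polytope} is a full-dimensional polytope of the form
\[
P=\conv(V)=\set{x\in\R^d}{f_i(x)\ge 0\text{ for all }i\in[m]}\,,
\]
where $V$ is finite and $f_1,\ldots,f_m$ are affine functions that map $V$ into $\{0,1\}$. A \emph{$2$-level $d$-cone} is a full-dimensional pointed cone $K$ of the same form, with $\cone(V)$ in place of $\conv(V)$ and with linear functions $f_i$.

All three kinds of objects are controlled by the family
\[
\F_d\coloneqq\set{B^*}{B\subseteq\{0,1\}^d}\,.
\]

\begin{lem}\label{lem:coordinates}
Up to equivalence, every $2$-level $d$-configuration, $d$-cone and $d$-polytope has the form $(A,A^*)$, $\cone(A)$ and $\conv(A)$, respectively, for some $A\in\F_d$.
\end{lem}

\begin{proof}
For a configuration $(A,B)$, change basis so that $\ee_1,\ldots,\ee_d\in A$. Then $B=A^*\subseteq\{0,1\}^d$, and so $A=B^*\in\F_d$.

For a cone $K$, change basis so that $\ee_1,\ldots,\ee_d\in V$. Then $A\coloneqq V^{**}$ is in $\F_d$. Each $f_i$ equals $\ip{b}{\cdot}$ for some $b\in V^*$, and hence maps $A$ into $\{0,1\}$. Therefore $V\subseteq A\subseteq K$, which gives $K=\cone(A)$.

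For a polytope $P$, choose affine coordinates so that $\0,\ee_1,\ldots,\ee_d\in V$, and again let $A\coloneqq V^{**}\in\F_d$. As $f_i(\0)\in\{0,1\}$, one of $f_i$ and $1-f_i$ is linear, and so equals $\ip{b}{\cdot}$ for some $b\in V^*$. In both cases $f_i$ maps $A$ into $\{0,1\}$. Therefore $V\subseteq A\subseteq P$, which gives $P=\conv(A)$.
\end{proof}

We also recall from~\cite{FMP} how the results translate into the language of matrices. The proofs of the theorems do not use this.

\begin{rem}\label{rem:matrices}
Sending $(A,B)$ to the matrix $(\ip{a}{b})_{a\in A,\,b\in B}$ gives a bijection between the linear equivalence classes of $2$-level $d$-configurations and the maximal elements of $\M_d$, taken up to permutations of rows and columns.
\end{rem}

Indeed, every $S\in\M_d$ is the matrix of inner products of two spanning sets $A,B\subseteq\R^d$, and this rank factorization is unique up to $(A,B)\mapsto(M\mtra A,MB)$. A vector in $B^*\setminus A$ or $A^*\setminus B$ adds a new row or column to $S$ without changing its rank. Conversely, if $S$ is a proper submatrix of $S'\in\M_d$, then a rank factorization of $S'$ properly extends one of $S$. So $S$ is maximal exactly when $(A,B)$ is a configuration.

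\section{Lower bound on the number of 2-level configurations}
\label{sec:lower}

In this section we store $k\coloneqq\lfloor d/2\rfloor$ linear orders on $n\coloneqq\lceil d/2\rceil$ elements in a single $d$-configuration, where $d\ge2$. Geometrically, we place the order polytopes~\cite{Stanley} of $k$ chains in parallel affine subspaces. For two posets, such an arrangement appears in the double order polytopes of Chappell, Friedl and Sanyal~\cite{CFS}.

Let $\prec_1,\ldots,\prec_k$ be linear orders on $[n]$. For distinct $i,j\in[n]$, put
\[
b_{ij}\coloneqq\ee_i-\ee_j+\sum_{s\,:\,j\prec_s i}\ee_{n+s}\,.
\]
Let $E$ consist of all the $b_{ij}$ together with $\ee_1,\ldots,\ee_d$, and let $A\coloneqq E^*$ and $B\coloneqq A^*$.

\begin{clm}\label{clm:segments}
For $I\subseteq[n]$ and $s\in[k]$, the vector $a\coloneqq\ee_{n+s}+\sum_{i\in I}\ee_i$ belongs to $A$ if and only if $I$ is a (possibly empty) initial segment of $\prec_s$.
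\end{clm}

\begin{proof}
The inner products of $a$ with $\ee_1,\ldots,\ee_d$ are $0$ or $1$. For $i\prec_s j$ we have $\ip{a}{b_{ij}}=a_i-a_j$ and $\ip{a}{b_{ji}}=1-(a_i-a_j)$. These two numbers lie in $\{0,1\}$ if and only if $a_i\ge a_j$, that is, if and only if $j\in I$ implies $i\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Claim~\ref{clm:segments}, the set $A$ contains $\ee_{n+1},\ldots,\ee_d$. Comparing consecutive initial segments of $\prec_1$ shows that each of $\ee_1,\ldots,\ee_n$ is a difference of two vectors of $A$. So $A$ spans $\R^d$, as does $B\supseteq E$. Moreover, $A\subseteq B^*\subseteq E^*=A$. Hence $(A,B)$ is a $2$-level $d$-configuration. By Claim~\ref{clm:segments} again, $A$ determines all $k$ orders, so we have constructed $(n!)^k$ distinct configurations.

Fix one of them, $(A,B)$. A vector of $B$ is determined by its inner products with a basis chosen from $A$, so $|B|\le2^d$. If $(M\mtra A,MB)$ is also among those constructed, then $\ee_1,\ldots,\ee_d\in MB$. Thus every column of $M^{-1}$ lies in $B$, which leaves at most $2^{d^2}$ choices for $M$. The number of equivalence classes is therefore at least
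\[
(n!)^k\,2^{-d^2}=2^{(1/4-o(1))\,d^2\log d}\,.\qedhere
\]
\end{proof}

\section{Upper bound for 2-level polytopes, cones and configurations}
\label{sec:upper}

By Lemma~\ref{lem:coordinates}, each of the three numbers in Theorem~\ref{thm:upper} is at most $|\F_d|$. The next result therefore proves that theorem.

\begin{thm}\label{thm:count}
For every $d\ge1$, we have $|\F_d|\le(d^2+1)^{2d^2}$.
\end{thm}

\begin{proof}
For $H\in\R^{d\times d}$, let $q_H(x)\coloneqq x\tra Hx-\sum_{i}H_{ii}x_i$. This polynomial depends linearly on $H$. For $b\in\{0,1\}^d$ we have $b_i^2=b_i$, and so
\begin{equation}\label{eq:q}
q_{bb\tra}(x)=\ip{b}{x}\bigl(\ip{b}{x}-1\bigr)\,.
\end{equation}

Given $A\in\F_d$, choose an inclusion-minimal set $B\subseteq\{0,1\}^d$ with $A=B^*$. Then choose an inclusion-minimal set $C\subseteq B$ such that every vector of $B$ is an integer combination of vectors of $C$. With $G\coloneqq\sum_{b\in B}bb\tra$, we claim that
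\begin{equation}\label{eq:decode}
A=\set{x\in\R^d}{q_G(x)=0\text{ and }\ip{c}{x}\in\Z\text{ for all }c\in C}\,.
\end{equation}
Every $x\in A$ satisfies these conditions, by~\eqref{eq:q}. Conversely, suppose that $x$ satisfies them. Then $\ip{b}{x}$ is an integer for every $b\in B$, so all terms of the sum
\[
0=q_G(x)=\sum_{b\in B}\ip{b}{x}\bigl(\ip{b}{x}-1\bigr)
\]
are nonnegative. Hence they all vanish, and $x\in B^*=A$. This proves~\eqref{eq:decode}, and it remains to count the pairs $(G,C)$.

The matrices $bb\tra$, $b\in B$, are linearly independent. Otherwise one of the equations $q_{bb\tra}(x)=0$ that define $B^*$ would follow from the others, contrary to the minimality of $B$. Thus $|B|\le d^2$, and all entries of $G$ lie in $\{0,\ldots,d^2\}$. This leaves at most $(d^2+1)^{d^2}$ choices for $G$.

Distinct subsets of $C$ have distinct sums. Otherwise a vector in the symmetric difference of two subsets with equal sums would be an integer combination of the other vectors of $C$, contrary to the minimality of $C$. All these sums lie in $\{0,\ldots,d^2\}^d$, so $2^{|C|}\le(d^2+1)^d$. Since $\0\notin C$, we can specify $C$ by listing its elements and padding with zero vectors to length $\ell\coloneqq\lfloor d\log(d^2+1)\rfloor$. This leaves at most $2^{d\ell}\le(d^2+1)^{d^2}$ choices for $C$. Multiplying the two bounds completes the proof.
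\end{proof}

\section{Discussion}

By Theorems~\ref{thm:upper} and~\ref{thm:lower} and Remark~\ref{rem:matrices}, the number of maximal elements of $\M_d$, up to permutations of rows and columns, is $2^{\Theta(d^2\log d)}$. This answers the question of~\cite{FMP} on configurations up to the constant in the exponent, which our proofs place between $1/4$ and $4$. We have not tried to optimize it.

For polytopes and cones, the gap between the lower bound $2^{\Omega(d^2)}$ of~\cite{FMP} and the upper bound $2^{O(d^2\log d)}$ remains. The construction of Section~\ref{sec:lower} does not close it, because nothing there forces the vectors of $B$ to give all facets of $\cone(A)$. It does show that $|\F_d|=2^{\Theta(d^2\log d)}$. A smaller order of growth for the exponent could therefore only be proved by using more about polytopes and cones than Lemma~\ref{lem:coordinates}.

\end{document}
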